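\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[pro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{eg}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{\mathbb{P}^{n}_{\mathbb{C}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Star points of smooth hypersurfaces]{Star points of smooth hypersurfaces in complex projective space}
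\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth hypersurface of degree $d\geq3$ in $\pn$ has at most $d\binom{n+1}{2}$ star points (generalized \textsc{Eckardt} points). For $n\geq3$ this number is reached by the \textsc{Fermat} hypersurface and by no other. The bound follows from an extension to every dimension of \textsc{Pl\"ucker}'s count of the flexes of a plane curve.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $X\subset\pn$, $n\geq2$, be a smooth hypersurface of degree $d\geq3$. For $p\in X$ we write $m(X,p)$ for the multiplicity at $p$ of the section of $X$ by its tangent hyperplane at $p$, so that $2\leq m(X,p)\leq d$. As in \cite{CC10}, we call $p$ a \textsl{star point} if $m(X,p)=d$, {\it i.e.} if this section is a cone with vertex $p$. These points are also known as \textsl{generalized \textsc{Eckardt} points}, and they arise under that name in the study of log canonical thresholds \cite{CP02}. We denote by $\Sigma(X)$ the set of star points of $X$. The \textsc{Fermat} hypersurface
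$$x_0^d+x_1^d+\cdots+x_n^d=0$$
has $d\binom{n+1}{2}$ of them (\emph{see} \cite[Example~2.13]{CC10}). The problem studied here is to find the largest possible value of $\#\Sigma(X)$ for given $n$ and $d$.

\noindent For $n=2$ the star points are the total flexes. The \textsc{Hessian} cuts out on $X$ its inflection divisor, whence \textsc{Pl\"ucker}'s formula
\begin{equation}\label{equa:Plucker}
\sum_{p\in X}\big(m(X,p)-2\big)=3d(d-2)
\end{equation}
and the bound $\#\Sigma(X)\leq3d$.

\noindent For $d=3$ the subject goes back to F.~E.~\textsc{Eckardt} \cite{Eck76}. A smooth cubic surface has at most $18$ star points (\emph{see} \cite{Seg42}) and a smooth cubic threefold has at most $30$ (\emph{see} \cite{Rou09}). The maximum for cubics of any dimension was found by G.~\textsc{Canonero}, M.~V.~\textsc{Catalisano} and M.~E.~\textsc{Serpico} \cite{CCS97}. Cubics are special in that each star point is the center of a linear involution of $X$, which is no longer true in higher degree.

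\noindent For arbitrary $n$ and $d$, F.~\textsc{Cools} and M.~\textsc{Coppens} showed that $\Sigma(X)$ is finite \cite[Theorem~4.2]{CC10}. They observe, at the beginning of \cite[\S4]{CC10}, that the argument with the inflection divisor is not available for $n\geq3$. As far as we are aware, the maximum has not been determined for any pair $(n,d)$ with $n\geq3$ and $d\geq4$. Our first result is a substitute for~(\ref{equa:Plucker}) in every dimension.

\begin{thmalph}\label{thmalph:inegalite}
{\sl Let $X\subset\pn$, $n\geq2$, be a smooth hypersurface of degree $d\geq3$. Then $m(X,p)=2$ for all but finitely many $p\in X$, and
$$\sum_{p\in X}\big(m(X,p)-2\big)^{n-1}\leq\binom{n+1}{2}\,d\,(d-2)^{n-1}.$$}
\end{thmalph}

\noindent Each star point contributes $(d-2)^{n-1}$ to the left-hand side. Together with an analysis of the case of equality, this solves the problem.

\begin{thmalph}\label{thmalph:etoiles}
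{\sl A smooth hypersurface of degree $d\geq3$ in $\pn$, $n\geq2$, has at most $d\binom{n+1}{2}$ star points. If $n\geq3$, it has exactly that many if and only if it is projectively equivalent to the \textsc{Fermat} hypersurface.}
\end{thmalph}

\noindent For instance, a smooth surface of degree $d$ has at most $6d$ points where $d$ of its lines meet. A smooth threefold of degree $d$ in $\PP^4_{\C}$ has at most $10d$ points lying on infinitely many of its lines (Remark~\ref{rem:solides}).

\noindent The proof bears some resemblance to the classification by S.~\textsc{Bedrouni} and D.~\textsc{Mar\'{\i}n} \cite{BM18} of the plane foliations of degree four with the largest possible number of invariant lines. The inflection divisor of such a foliation is exhausted by its invariant lines. They degenerate the foliation along each line to a homogeneous one, which retains the local invariants \cite[Proposition~3.2]{BM18}, and they compare the different limits by means of a reciprocity relation. In our setting the inflection divisor is replaced by a zero-cycle, built from the minors of all sizes of the \textsc{Hessian} matrix. Its weight at a point is read off from a homogeneous degeneration of $X$ (Proposition~\ref{pro:degenerescence}). When the star points exhaust the cycle, the reciprocity relation~(\ref{equa:reciprocite}) lets us recover the equation of $X$.

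\section{Preliminaries}

\subsection{Polar map and Hessian of a nonsingular form}

Let $V$ be a complex vector space of finite dimension and let $f$ be a form of degree $d\geq3$ on $V$. We say that $f$ is \textsl{nonsingular} if $\dd f(x)\neq0$ for every $x\neq0$. In this case the partial derivatives of $f$ are a homogeneous system of parameters, so the \textsl{polar map}
$$\G_f\colon V\to V^*,\qquad x\mapsto\dd f(x),$$
has finite fibers. Its differential at $x$ is the \textsl{\textsc{Hessian}} $\He_f(x)\colon V\to V^*$, which we also regard as a symmetric bilinear form or as a matrix. For $v\in V$ we write $\partial_vf$ for the polynomial $x\mapsto\dd f(x)(v)$. We have
\begin{equation}\label{equa:Euler}
\He_f(x)v=\dd(\partial_vf)(x)\qquad\text{and}\qquad\He_f(x)x=(d-1)\,\dd f(x).
\end{equation}
Taking $x=v$, we see that $\partial_vf\not\equiv0$ when $f$ is nonsingular and $v\neq0$.

\noindent The first assertion of the next lemma is well known. It is used, for instance, in the analytic theory of cubic forms \cite{HB83}.

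\begin{lem}\label{lem:rang}
{\sl Let $f$ be nonsingular and let $Z\neq\{0\}$ be an irreducible closed cone in $V$ on which $\rk\He_f\leq k$. Then $\dim Z\leq k$. If moreover $f$ vanishes on $Z$, then $\dim Z\leq k-1$.}
\end{lem}

\begin{proof}
The restriction of $\G_f$ to $Z$ has finite fibers. By generic smoothness it is an immersion at a general point $x$ of $Z$. Thus $\mathrm{T}_xZ\cap\ker\He_f(x)=0$, and the first assertion follows from $\dim\ker\He_f(x)\geq\dim V-k$.

\noindent By~(\ref{equa:Euler}) and the symmetry of $\He_f(x)$, the kernel of $\He_f(x)$ lies in the hyperplane $\ker\dd f(x)$. If $f$ vanishes on $Z$, this hyperplane also contains $\mathrm{T}_xZ$. Hence $\dim Z+(\dim V-k)\leq\dim V-1$.
\end{proof}

\subsection{Geometry of star points}

From now on $V=\C^{n+1}$ with $n\geq2$, and $X=\{f=0\}\subset\PP(V)$ with $f$ nonsingular of degree $d\geq3$. We use the same letter for a point of $\PP(V)$ and for a vector representing it. For $p\in X$ we put
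$$\ell_p=\dd f(p)\in V^*\qquad\text{and}\qquad T_p=\ker\ell_p\subset V,$$
so that $\PP(T_p)$ is the tangent hyperplane of $X$ at $p$.

\noindent The form $f|_{T_p}$ has multiplicity $d$ at $p$ exactly when
\begin{equation}\label{equa:cone}
f(v+tp)=f(v)\qquad\text{for all }v\in T_p,\ t\in\C.
\end{equation}
This says that $\partial_pf$ vanishes on $T_p$, {\it i.e.} that $\ell_p$ divides $\partial_pf$ (compare \cite[Lemma~2.12]{CC10}). The star points of $X$ are therefore characterized by the reciprocity relation
\begin{equation}\label{equa:reciprocite}
\dd f(p)(v)=0\quad\Longrightarrow\quad\dd f(v)(p)=0\qquad(v\in V).
\end{equation}

\begin{lem}[\cite{CC10}, Lemma~2.4]\label{lem:sommet}
{\sl If $p\in\Sigma(X)$, then $p$ is the only singular point of $X\cap\PP(T_p)$. In particular $T_q\neq T_p$ for every $q\in X$ other than $p$.}
\end{lem}

\begin{proof}
Suppose that $q\neq p$ is another singular point. By~(\ref{equa:cone}) and homogeneity, the differential of $f|_{T_p}$ vanishes on the plane $\C p+\C q$. Then $\G_f$ maps this plane into the line $\C\ell_p$, although its fibers are finite.
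\end{proof}

\begin{eg}\label{eg:Fermat}
Take $f=x_0^d+\cdots+x_n^d$, and let $e_0,\ldots,e_n$ be the standard basis. Let $p=e_i+\zeta e_j$ with $i<j$ and $\zeta^d=-1$. Then $T_p=\{x_j=\zeta x_i\}$, and on this hyperplane $f=\sum_{k\neq i,j}x_k^d$. So~(\ref{equa:cone}) holds, and we obtain $d\binom{n+1}{2}$ star points. The \textsc{Hessian} is diagonal, and $\rk\He_f\leq k$ on each coordinate subspace of dimension $k$. Both estimates of Lemma~\ref{lem:rang} are thus attained.
\end{eg}

\section{Proof of Theorem~\ref{thmalph:inegalite}}

\noindent For a germ $\varphi\in\mathcal{O}_{X,p}$, let $\nu(\varphi,p)$ be its vanishing order. We will use \textsc{B\'ezout}'s theorem and the following standard fact \cite[Corollary~12.4]{Ful98}. If $p$ is an isolated common zero of $\varphi_1,\ldots,\varphi_{n-1}\in\mathcal{O}_{X,p}$, then
\begin{equation}\label{equa:multiplicites}
\dim_{\C}\mathcal{O}_{X,p}/\langle\varphi_1,\ldots,\varphi_{n-1}\rangle\geq\prod_{i=1}^{n-1}\nu(\varphi_i,p),
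\end{equation}
and equality holds when the initial forms of the $\varphi_i$ have no common zero other than the origin.

\noindent For $3\leq k\leq n+1$, let $\mathcal{M}_k$ be the vector space spanned by the $k\times k$ minors of $\He_f$. Its elements are forms of degree $k(d-2)$.

\begin{defin}\label{def:cycle}
Let $D=(D_3,\ldots,D_{n+1})$ with $D_k\in\mathcal{M}_k$. We define the schemes
$$Y_{n+2}=X,\qquad Y_k=X\cap\{D_k=D_{k+1}=\cdots=D_{n+1}=0\}\quad(3\leq k\leq n+1).$$
The sequence $D$ is \textsl{admissible} if each $Y_k$ has pure dimension $k-3$. In that case the \textsl{inflection cycle} of $X$ associated with $D$ is $\sum_{p\in X}\mathrm{I}(D,p)\,p$, where
$$\mathrm{I}(D,p)=\dim_{\C}\mathcal{O}_{X,p}/\langle D_3,\ldots,D_{n+1}\rangle.$$
\end{defin}

\begin{lem}\label{lem:admissible}
{\sl Admissible sequences exist, and each of them satisfies
\begin{equation}\label{equa:Bezout}
\sum_{p\in X}\mathrm{I}(D,p)=\frac{(n+1)!}{2}\,d\,(d-2)^{n-1}.
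\end{equation}}
\end{lem}

\begin{proof}
We choose $D_{n+1},D_n,\ldots,D_3$ in this order. Assume that $Y_{k+1}$ has pure dimension $k-2$, which is true for $k=n+1$. The common zero locus of $\mathcal{M}_k$ on $X$ is $\{x\in X:\rk\He_f(x)\leq k-1\}$. By Lemma~\ref{lem:rang} the affine cone over this locus has dimension at most $k-2$, so the locus has dimension at most $k-3$. It therefore contains no component of $Y_{k+1}$. A general $D_k\in\mathcal{M}_k$ vanishes identically on none of these components, and then $Y_k$ has pure dimension $k-3$.

\noindent By \textsc{B\'ezout}'s theorem, $Y_3$ has length $d\prod_{k=3}^{n+1}k(d-2)$, which is~(\ref{equa:Bezout}).
\end{proof}

\noindent We now fix $p\in X$ and put $m=m(X,p)$. Choose coordinates $(x_0,y,x_n)$, with $y=(x_1,\ldots,x_{n-1})$, such that $p=e_0$ and $\ell_p=x_n$. Then
$$f(1,y,0)=-h(y)+\text{terms of degree}>m,$$
where $h$ is a nonzero form of degree $m$. We call the graph $\{x_n=h(y)\}$ the \textsl{homogeneous model} of $X$ at $p$. The following statement shows that $X$ degenerates to this model and that the model controls the minors of $\He_f$.

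\begin{pro}\label{pro:degenerescence}
{\sl With this notation, the following properties hold.
\begin{itemize}
\item[(i)] As $t\to0$, the form $t^{-m}f(x_0,ty,t^mx_n)$ tends to $x_0^{d-m}\big(x_0^{m-1}x_n-h(y)\big)$.
\item[(ii)] Every element of $\mathcal{M}_k$, restricted to $X$, vanishes at $p$ to order at least $(k-2)(m-2)$. In the local coordinates $y$, the terms of that degree of these restrictions span the same space as the $(k-2)\times(k-2)$ minors of the \textsc{Hessian} matrix of $h$.
\item[(iii)] For every admissible sequence $D$ we have $\mathrm{I}(D,p)\geq(n-1)!\,(m-2)^{n-1}$.
\end{itemize}}
\end{pro}

\begin{proof}
We can write $f=x_nG+f(x_0,y,0)$ with $G(x_0,0,0)=x_0^{d-1}$, and (i) follows.

\noindent In the chart $x_0=1$, the germ of $X$ at $p$ is a graph $x_n=g(y)$, where $g=h+\text{terms of degree}>m$. Put $\gamma(y)=(1,y,g(y))$, $\gamma_i=\partial\gamma/\partial x_i$ and $u=(\partial f/\partial x_n)\circ\gamma$. Then $u(0)=1$, and $(\gamma,e_n,\gamma_1,\ldots,\gamma_{n-1})$ is a basis of $V$ for every $y$ near $0$. Let $B$ be the bilinear form $\He_f(\gamma(y))$. Differentiating the identity $f\circ\gamma=0$ twice and using~(\ref{equa:Euler}), we find
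$$B(\gamma,\gamma)=B(\gamma,\gamma_i)=0,\qquad B(\gamma,e_n)=(d-1)u,\qquad B(\gamma_i,\gamma_j)=-u\,\frac{\partial^2g}{\partial x_i\partial x_j}.$$
Since $u$ is a unit, we can add holomorphic multiples of $\gamma$ to $e_n$ and to the $\gamma_i$ so as to obtain $B(e_n,e_n)=B(e_n,\gamma_i)=0$. This does not alter the values above. In the resulting basis the matrix of $B$ is
\begin{equation}\label{equa:blocs}
u\begin{pmatrix}0&d-1&0\\ d-1&0&0\\ 0&0&-\He_g\end{pmatrix},\qquad\He_g=\Big(\frac{\partial^2g}{\partial x_i\partial x_j}\Big)_{1\leq i,j\leq n-1}.
\end{equation}
The ideal of $\C\{y\}$ generated by the $k\times k$ minors of $B$ does not depend on the basis. By~(\ref{equa:blocs}) it equals the ideal generated by the $(k-2)\times(k-2)$ minors of $\He_g$. Each of these is the corresponding minor for $h$, which is homogeneous of degree $(k-2)(m-2)$, plus terms of higher degree. This proves~(ii).

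\noindent Property (iii) is trivial for $m=2$. For $m\geq3$, property (ii) and inequality~(\ref{equa:multiplicites}) give
$$\mathrm{I}(D,p)\geq\prod_{k=3}^{n+1}(k-2)(m-2)=(n-1)!\,(m-2)^{n-1}.\qedhere$$
\end{proof}

\begin{proof}[\sl Proof of Theorem~\ref{thmalph:inegalite}]
Let $D$ be an admissible sequence. By Proposition~\ref{pro:degenerescence}, every point with $m(X,p)\geq3$ belongs to the finite set $Y_3$, and
$$(n-1)!\sum_{p\in X}\big(m(X,p)-2\big)^{n-1}\leq\sum_{p\in X}\mathrm{I}(D,p)=\frac{(n+1)!}{2}\,d\,(d-2)^{n-1}.$$
It remains to divide by $(n-1)!$.
\end{proof}

\begin{rem}
Theorem~\ref{thmalph:inegalite} bounds the number of points with $m(X,p)\geq3$ by $\binom{n+1}{2}d(d-2)^{n-1}$. For fixed $n$ this has the right order in $d$. Indeed, let $P$ be the \textsc{Legendre} polynomial of degree $d-1$ and put $Q(t)=(1-t^2)P'(t)$. The roots of $Q$ are simple, so its critical values are nonzero, and $Q''=-d(d-1)P'$. For general $c_1,\ldots,c_n$, the projective closure of $\{\sum_ic_iQ(x_i)=0\}\subset\C^n$ is smooth. It contains the $(d-2)^n$ points given by $P'(x_1)=\cdots=P'(x_n)=0$. All second derivatives of the affine equation vanish at these points, so $m\geq3$ at each of them.
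\end{rem}

\section{Proof of Theorem~\ref{thmalph:etoiles}}

\noindent The bound in Theorem~\ref{thmalph:etoiles} follows at once from Theorem~\ref{thmalph:inegalite}. For the case of equality we need three more statements. The first one extends the fact that a line of $X$ carries at most two star points \cite[Proposition~3.1]{CC10}.

\begin{lem}\label{lem:independance}
{\sl Let $W$ be a linear subspace of $V$ with $\PP(W)\subset X$. Then the star points of $X$ which lie in $\PP(W)$ are linearly independent.}
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_r$ be these points. Put $\ell_i=\ell_{p_i}$ and write $\partial_{p_i}f=\ell_iG_i$ with $\deg G_i=d-2$. Each $\ell_i$ vanishes on $W$, so
\begin{equation}\label{equa:propre}
\He_f(x)p_i=G_i(x)\,\ell_i\qquad\text{for all }x\in W.
\end{equation}
Taking $x=p_i$ gives $G_i(p_i)=d-1$, and therefore $\dd G_i(p_i)(p_i)=(d-2)(d-1)\neq0$.

\noindent Let $j\neq i$. Differentiating~(\ref{equa:propre}) in the direction $p_j$, and then exchanging $i$ and $j$, we obtain
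$$\partial_{p_j}G_i(x)\,\ell_i=\dd(\partial_{p_i}\partial_{p_j}f)(x)=\partial_{p_i}G_j(x)\,\ell_j\qquad\text{for all }x\in W.$$
By Lemma~\ref{lem:sommet} the forms $\ell_i$ and $\ell_j$ are not proportional. Hence $\partial_{p_j}G_i$ vanishes on $W$, and in particular $\dd G_i(p_i)(p_j)=0$. The matrix $\big(\dd G_i(p_i)(p_j)\big)_{i,j}$ is thus diagonal and invertible, which proves the lemma.
\end{proof}

\noindent We say that $f$ \textsl{splits} if $V=V_1\oplus V_2$ with $V_1,V_2\neq0$ and $f(x+y)=f_1(x)+f_2(y)$ for $x\in V_1$, $y\in V_2$. The forms $f_1$ and $f_2$ are then nonsingular.

\begin{lem}\label{lem:somme}
{\sl If $f$ splits and $\#\Sigma(X)=d\binom{n+1}{2}$, then $X$ is projectively equivalent to the \textsc{Fermat} hypersurface.}
\end{lem}

\begin{proof}
Put $n_i=\dim V_i$. Let $\Gamma_i$ be the set of points $a\in\PP(V_i)$ such that $\partial_af_i=\lambda_a^{d-1}$ for some linear form $\lambda_a$ on $V_i$. These are the outer \textsc{Galois} points of \cite{Yos03}; we check the few properties that we need.

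\noindent For $a\in\Gamma_i$, the relations~(\ref{equa:Euler}) give $\dd f_i(a)=\lambda_a(a)^{d-2}\lambda_a$. Hence $\lambda_a(a)\neq0$, and $f_i(a)=\lambda_a(a)^{d-1}/d\neq0$. Let $a'\in\Gamma_i$ be another point. Since $v\mapsto\partial_vf_i$ is injective, $\lambda_a$ and $\lambda_{a'}$ are not proportional. The equality $\partial_{a'}\partial_af_i=\partial_a\partial_{a'}f_i$ reads
$$\lambda_a(a')\,\lambda_a^{d-2}=\lambda_{a'}(a)\,\lambda_{a'}^{d-2},$$
so $\lambda_a(a')=0$. The points of $\Gamma_i$ are therefore linearly independent, and $\#\Gamma_i\leq n_i$. If $\#\Gamma_i=n_i$, they form a basis of $V_i$ in which $\partial f_i/\partial x_j$ is a nonzero multiple of $x_j^{d-1}$ for each $j$. After rescaling, $f_i$ is then the sum of the $d$-th powers of the coordinates.

\noindent We now count the star points of $X$. At most $d\binom{n_i}{2}$ of them lie in $\PP(V_i)$. For $n_i\leq2$ this is just the number of zeros of $f_i$ in $\PP(V_i)$. For $n_i\geq3$, such points are star points of $\{f_i=0\}$ by~(\ref{equa:cone}), and Theorem~\ref{thmalph:inegalite} applies.

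\noindent Any other star point is of the form $p=a+b$ with $a\in V_1$ and $b\in V_2$ both nonzero. The linear forms $\alpha=\dd f_1(a)$ and $\beta=\dd f_2(b)$ are nonzero, and~(\ref{equa:reciprocite}) says that
$$\alpha(x)+\beta(y)=0\quad\Longrightarrow\quad\partial_af_1(x)+\partial_bf_2(y)=0.$$
Choose $y_0\in V_2$ with $\beta(y_0)=-1$ and substitute $y=\alpha(x)y_0$. We get $\partial_af_1=-\partial_bf_2(y_0)\,\alpha^{d-1}$, so $a\in\Gamma_1$. In the same way $b\in\Gamma_2$. Since $f(a)\neq0$, the line joining $a$ and $b$ meets $X$ in at most $d$ points. Consequently
$$\#\Sigma(X)\leq d\left[\binom{n_1}{2}+\binom{n_2}{2}+\#\Gamma_1\cdot\#\Gamma_2\right].$$
As $\binom{n+1}{2}=\binom{n_1}{2}+\binom{n_2}{2}+n_1n_2$, the hypothesis forces $\#\Gamma_1=n_1$ and $\#\Gamma_2=n_2$.
\end{proof}

\noindent The main step is to produce a splitting from the inflection cycle.

\begin{pro}\label{pro:scindage}
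{\sl Assume that $n\geq3$ and $\#\Sigma(X)=d\binom{n+1}{2}$. Let $D$ be an admissible sequence, let $C$ be an irreducible component of the curve $Y_4$ with its reduced structure, and let $\PP(W)$ be the linear span of $C$. Then:
\begin{itemize}
\item[(i)] $\sum_{p\in\Sigma(X)}\mult_pC=3\deg C$;
\item[(ii)] there is a subspace $K\subset V$ of dimension $n-2$ such that $K\subset T_x$ for every $x\in C$;
\item[(iii)] $C$ is a plane curve of degree $d$, and it contains exactly $3d$ star points of $X$; at each such point $p$ the curve $C$ is smooth and $W\not\subset T_p$;
\item[(iv)] $V=W\oplus K$, and $f(w+v)=f(w)+f(v)$ for all $w\in W$, $v\in K$.
\end{itemize}}
\end{pro}

\begin{proof}
We write $\Sigma=\Sigma(X)$ and $e=\deg C$. By hypothesis, the lower bounds of Proposition~\ref{pro:degenerescence}~(iii) at the star points already add up to the total~(\ref{equa:Bezout}). Hence \emph{every} admissible sequence $D'$ satisfies
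\begin{equation}\label{equa:egalite}
\mathrm{I}(D',p)=(n-1)!\,(d-2)^{n-1}\ \text{ if }p\in\Sigma,\qquad\mathrm{I}(D',p)=0\ \text{ if }p\notin\Sigma.
\end{equation}

\smallskip
\noindent Let us prove (i). Let $\sum_j\mu_jC_j$ be the cycle of the complete intersection $Y_4$, and let $p\in\Sigma$. We apply~(\ref{equa:multiplicites}) to $D_4,\ldots,D_{n+1}$ and a general linear form vanishing at $p$. With Proposition~\ref{pro:degenerescence}~(ii), this gives
$$\sum_j\mu_j\mult_pC_j\geq(n-1)!\,(d-2)^{n-2}.$$
Since $D_3$ vanishes on $X$ to order at least $d-2$ at $p$, we obtain
$$\mathrm{I}(D,p)=\sum_j\mu_j\,(C_j\cdot D_3)_p\geq(d-2)\sum_j\mu_j\mult_pC_j\geq(n-1)!\,(d-2)^{n-1}.$$
By~(\ref{equa:egalite}) both inequalities are equalities, so $(C\cdot D_3)_p=(d-2)\mult_pC$. Also by~(\ref{equa:egalite}), $D_3$ has no zero on $C\smallsetminus\Sigma$. As $C\cdot D_3=3(d-2)e$, summing over $\Sigma$ gives (i). In particular $C$ contains a star point.

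\smallskip
\noindent Let us prove (ii). We claim that $E/D_3$ is constant on $C\smallsetminus\Sigma$ for every $E\in\mathcal{M}_3$. If not, this function takes all but finitely many values $t\in\C$ on $C\smallsetminus\Sigma$. On each $C_j$, the form $E-tD_3$ vanishes identically for at most one $t$. So for general $t$ the sequence $(E-tD_3,D_4,\ldots,D_{n+1})$ is admissible and has a common zero in $X\smallsetminus\Sigma$. This contradicts~(\ref{equa:egalite}).

\noindent The entries of $\bigwedge^3\He_f$ are the $3\times3$ minors of $\He_f$. By the claim, the maps $\bigwedge^3\He_f(x)$, for $x\in C\smallsetminus\Sigma$, are therefore nonzero and proportional to one another. The image of $\bigwedge^3\He_f(x)$ is $\bigwedge^3(\operatorname{Im}\He_f(x))$, which determines $\operatorname{Im}\He_f(x)$. By symmetry, $K=\ker\He_f(x)$ is then independent of $x\in C\smallsetminus\Sigma$, and $\rho=\dim V/K$ is at least $3$.

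\noindent Suppose that $\rho\geq4$. For $x,x'\in C\smallsetminus\Sigma$, the maps $\He_f(x)$ and $\He_f(x')$ induce isomorphisms $V/K\to(V/K)^*$. The automorphism $\He_f(x')^{-1}\He_f(x)$ of $V/K$ acts as a scalar on $\bigwedge^3(V/K)$, so it preserves every subspace of dimension $3$. Since $\rho\geq4$, every line is an intersection of such subspaces, and the automorphism is a scalar. Fixing $x'$, we get $\He_f(x)\in\C\cdot\He_f(x')$ for $x\in C\smallsetminus\Sigma$, and by continuity for all $x\in C$. Thus $\He_f$ has rank $0$ or $\rho$ at every point of $C$. But by~(\ref{equa:blocs}) its rank at a star point is $2$, a contradiction.

\noindent Hence $\rho=3$ and $\dim K=n-2$. By continuity $\He_f(x)K=0$ for all $x\in C$, and~(\ref{equa:Euler}) gives $K\subset T_x$.

\smallskip
\noindent Let us prove (iii). Let $v\in K$. For each $p\in\Sigma\cap C$ we have $\dd f(p)(v)=0$ by (ii), and therefore $\dd f(v)(p)=0$ by~(\ref{equa:reciprocite}). So the linear form $\dd f(v)$ vanishes at points of $C$ whose multiplicities add up to $3e>e$, and it must vanish on $C$. This shows that $\G_f$ maps $K$ into the annihilator of $W$. Since $\G_f$ has finite fibers, $n-2\leq n+1-\dim W$, {\it i.e.} $\dim W\leq3$.

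\noindent Next we check that $\PP(W)\not\subset X$. Otherwise $C$ would contain at most $\dim W$ star points, by Lemma~\ref{lem:independance}. If $C$ is a line, their multiplicities add up to at most $2<3e$. If $C$ is an irreducible plane curve of degree $e\geq2$, they add up to at most $3(e-1)<3e$. Both cases contradict~(i). It follows that $C$ is not a line, that $\dim W=3$, and that $F=f|_W$ is a nonzero form vanishing on $C$.

\noindent Let $p\in\Sigma\cap C$. If $W$ were contained in $T_p$, then by~(\ref{equa:cone}) the curve $\{F=0\}$ would be a union of lines, and $C$ would be one of them. So $W\not\subset T_p$. Choose coordinates $(w_0,w_1,w_2)$ on $W$ with $p=(1,0,0)$ and $W\cap T_p=\{w_2=0\}$. By~(\ref{equa:cone}),
\begin{equation}\label{equa:inflexion-totale}
F=c\,w_1^d+w_2\,G\qquad\text{with }c\in\C,\ G(p)\neq0.
\end{equation}
Thus $\{F=0\}$ is smooth at $p$ and coincides with $C$ near $p$. Since $C$ is not a line, $c\neq0$. So $w_2$ vanishes on $C$ to order exactly $d$ at $p$, which forces $e=d$. Hence $F$ is an irreducible equation of $C$. Finally, (i) gives $\#(\Sigma\cap C)=3d$.

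\smallskip
\noindent Let us prove (iv). If $v\in W\cap K$, then $\partial_vF$ vanishes on $C$ by (ii). As its degree is $d-1$, it vanishes identically. If $v$ were nonzero, $F$ would be a product of linear forms, which it is not. So $W\cap K=0$, and $V=W\oplus K$ by a dimension count.

\noindent Choose coordinates on $K$ and expand
$$f(w+v)=\sum_{|\alpha|\leq d}F_\alpha(w)\,v^\alpha,\qquad\deg F_\alpha=d-|\alpha|.$$
Fix a multi-index $\alpha$ such that $j=d-|\alpha|$ satisfies $1\leq j\leq d-1$. For $p\in\Sigma\cap C$ we have $T_p=(W\cap T_p)\oplus K$. By~(\ref{equa:cone}), the restriction of $F_\alpha$ to $W\cap T_p$ is invariant under translation by multiples of $p$. In the coordinates used in~(\ref{equa:inflexion-totale}), this means that
$$F_\alpha=c_\alpha w_1^{\,j}+w_2\,G_\alpha$$
for a constant $c_\alpha$ and a form $G_\alpha$. So $F_\alpha$ vanishes on $C$ to order at least $j$ at each of the $3d$ points of $\Sigma\cap C$. Since $3dj>dj$, \textsc{B\'ezout}'s theorem shows that $F$ divides $F_\alpha$, and $F_\alpha=0$ because $j<d$. Only the terms with $|\alpha|=0$ or $|\alpha|=d$ remain, which proves (iv).
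\end{proof}

\begin{proof}[\sl Proof of Theorem~\ref{thmalph:etoiles}]
Theorem~\ref{thmalph:inegalite} gives $\#\Sigma(X)\leq d\binom{n+1}{2}$, and by Example~\ref{eg:Fermat} the \textsc{Fermat} hypersurface attains this bound. Conversely, assume that $n\geq3$ and that $X$ attains it. In Proposition~\ref{pro:scindage}~(iv) we have $\dim W=3$ and $\dim K=n-2\geq1$, so $f$ splits. By Lemma~\ref{lem:somme}, $X$ is projectively equivalent to the \textsc{Fermat} hypersurface.
\end{proof}

\begin{rem}\label{rem:solides}
Let $n=4$ and $p\in X$. Since $\G_f$ has finite fibers, the surface $X\cap\PP(T_p)$ has finitely many singular points, so it is reduced and irreducible. It contains every line of $X$ through $p$. If there are infinitely many such lines, it is therefore a cone with vertex $p$, and $p$ is a star point. Thus a smooth quartic threefold has at most $40$ points lying on infinitely many lines, and a smooth quintic threefold has at most $50$. In both cases only the \textsc{Fermat} threefold reaches the bound.
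\end{rem}

\begin{rem}
The uniqueness statement of Theorem~\ref{thmalph:etoiles} fails for $n=2$. Every smooth plane cubic has $9$ flexes, and there are two smooth plane quartics with $12$ total flexes \cite{KK77}. Our argument says nothing about uniqueness for plane curves of degree $d\geq5$.

\noindent Characteristic zero is used in Lemma~\ref{lem:rang}, and the bound fails without it. If $q$ is a power of the characteristic, the \textsc{Fermat} surface of degree $q+1$ has $q^5+q^3+q^2+1$ star points \cite{BPRS21}.
\end{rem}

\begin{thebibliography}{BPRS21}

\bibitem[BM18]{BM18}
S.~\textsc{Bedrouni} and D.~\textsc{Mar\'{\i}n}, \emph{Convex foliations of degree $4$ on the complex projective plane}, arXiv:1811.07735.

\bibitem[BPRS21]{BPRS21}
A.~\textsc{Brosowsky}, J.~\textsc{Page}, T.~\textsc{Ryan} and K.~E.~\textsc{Smith}, \emph{Geometry of smooth extremal surfaces}, arXiv:2110.15908.

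\bibitem[CCS97]{CCS97}
G.~\textsc{Canonero}, M.~V.~\textsc{Catalisano} and M.~E.~\textsc{Serpico}, \emph{Inflection points of cubic hypersurfaces}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997).

\bibitem[CP02]{CP02}
I.~\textsc{Cheltsov} and J.~\textsc{Park}, \emph{Global log-canonical thresholds and generalized Eckardt points}, Sb. Math. \textbf{193} (2002).

\bibitem[CC10]{CC10}
F.~\textsc{Cools} and M.~\textsc{Coppens}, \emph{Star points on smooth hypersurfaces}, J. Algebra \textbf{323} (2010); arXiv:0903.2005.

\bibitem[Eck76]{Eck76}
F.~E.~\textsc{Eckardt}, \emph{Ueber diejenigen Fl\"achen dritten Grades, auf denen sich drei gerade Linien in einem Punkte schneiden}, Math. Ann. \textbf{10} (1876).

\bibitem[Ful98]{Ful98}
W.~\textsc{Fulton}, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HB83]{HB83}
D.~R.~\textsc{Heath-Brown}, \emph{Cubic forms in ten variables}, Proc. London Math. Soc. (3) \textbf{47} (1983).

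\bibitem[KK77]{KK77}
A.~\textsc{Kuribayashi} and K.~\textsc{Komiya}, \emph{On Weierstrass points of non-hyperelliptic compact Riemann surfaces of genus three}, Hiroshima Math. J. \textbf{7} (1977).

\bibitem[Rou09]{Rou09}
X.~\textsc{Roulleau}, \emph{Elliptic curve configurations on Fano surfaces}, Manuscripta Math. \textbf{129} (2009).

\bibitem[Seg42]{Seg42}
B.~\textsc{Segre}, \emph{The non-singular cubic surfaces}, Oxford University Press, 1942.

\bibitem[Yos03]{Yos03}
H.~\textsc{Yoshihara}, \emph{Galois points for smooth hypersurfaces}, J. Algebra \textbf{264} (2003).

\end{thebibliography}

\end{document}
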